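\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pr}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Floc}{\dot{\mathcal{F}}_{\mathrm{loc}}}
\newcommand{\Fdag}{\dot{\mathcal{F}}^{\dagger}_{\mathrm{loc}}}
\newcommand{\Mo}{\mathring{\mathcal{M}}}
\newcommand{\Mz}{\mathcal{M}^{[\![0,\zeta[\![}_{\mathrm{loc}}}
\newcommand{\Nloc}{\mathcal{N}_{c,\mathrm{loc}}}

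\title{Dirichlet processes over symmetric Markov processes\\ from quasi-every starting point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary symmetric Markov process, we prove that the zero energy part of Fukushima's decomposition has zero quadratic variation for quasi-every starting point, along all partitions by stopping times. The proof rests on an inequality which dominates the increments of a function of finite energy by a single positive continuous additive functional. We also prove a converse: a Borel function gives rise to a Dirichlet process if and only if it is locally in the domain of the Dirichlet form. This determines the exact range of Kuwae's generalized Fukushima decomposition. Finally, the stochastic integrals in the generalized It\^o formula are shown to be limits of Riemann sums for quasi-every starting point, with no condition on the jumps.
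\end{abstract}

\section{Introduction}

In this paper we strengthen the generalized Fukushima decomposition and the generalized It\^o formula of Kuwae \cite{Ku}, and we determine the functions to which the decomposition applies. The setting is a general $m$-symmetric Markov process $X$ with Dirichlet form $(\E,\F)$ and life time $\zeta$. Jumps and killing are allowed, and nothing is assumed about transition densities. The term \emph{Dirichlet process} is used in the sense that goes back to F\"ollmer \cite{Fo}: the sum of a semimartingale and a continuous process of zero quadratic variation.

We abbreviate (positive) continuous additive functional to (P)CAF, martingale additive functional to MAF, and quasi-every to q.e. For $u\in\F$, Fukushima's decomposition writes $u(X_t)-u(X_0)$ as the sum of an MAF $M^u$ and a CAF $N^u$ of zero energy. Nakao \cite{Na} defined an integral with respect to $N^u$, which was extended by Chen, Fitzsimmons, Kuwae and Zhang \cite{CFKZ}. Kuwae \cite{Ku} constructed an extension under $\PP_x$ for q.e.\ $x$. He obtained the decomposition and It\^o's formula on $[0,\zeta[$ for a subclass $\Fdag$, defined by a condition on the jumps, of the space $\Floc$ of functions locally in $\F$. Ma, Sun and Wang \cite{MSW} showed that this condition is necessary within $\Floc$. Walsh \cite{Wa} and Chen, Ma and Sun \cite{CMS} treated all of $\Floc$ by separating the large jumps.

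In these works the identities hold under $\PP_x$ for q.e.\ $x$. However, the vanishing of the quadratic variation is obtained only under $\PP_m$, along deterministic partitions, and the same is true of the convergence of Riemann sums. This gives information for $m$-a.e.\ $x$ along subsequences. It does not show that $u(X)$ is a Dirichlet process under $\PP_x$. The introductions of \cite{Wa} and \cite{Kl} discuss this gap and survey the cases in which it has been closed. These include Brownian motion \cite{FPS,FP}, uniformly elliptic diffusions \cite{DMS,Kl} and certain L\'evy processes. To our knowledge the general case has remained open. In the converse direction, the functions producing Dirichlet processes have been characterized for particular diffusions; see \cite{EW,LZ} and the account of one-dimensional Brownian motion in \cite{Kl}.

We settle both directions in general. Our main result (Theorem \ref{thm:main}) says that, for a Borel function $u$, up to $m$-equivalence,
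\[
u\in\Floc\quad\Longleftrightarrow\quad u(X)\text{ is a Dirichlet process on $[0,\zeta[$ under $\PP_x$ for q.e.\ $x$.}
\]
In the forward direction, one exceptional set serves for all partitions by stopping times. For the converse, it is enough that the sums of squared increments be bounded in probability along one sequence of deterministic partitions of one time interval. It follows that $\Fdag$ is the exact range of Kuwae's decomposition among all Borel functions (Corollary \ref{cor:range}). We further prove that the It\^o-type and Fisk--Stratonovich-type integrals are limits of Riemann sums under $\PP_x$ for q.e.\ $x$, for every integrand and integrator in $\Floc$ (Theorem \ref{thm:riemann}, Corollary \ref{cor:ito}). As in the corrected version of \cite{Ku}, the statements on $\Floc$ hold up to the life time.

The main tool is Theorem \ref{thm:dom}. It says that, for $u\in\F$, the process $u(X)$ satisfies the $L^2$ maximal inequality of a martingale whose bracket is a PCAF of total mass at most $C\E_1(u,u)$, where $C$ is an absolute constant. To prove it we approximate $u$ at each dyadic height by the solution of a two-sided obstacle problem. The approximations are semimartingales by a criterion of Fukushima \cite{Fu}, and we bound all their brackets simultaneously. The splitting itself is the familiar one behind the $K$-functional of interpolation theory, and obstacle problems of a related kind have recently been used for Riesz transforms (see \cite{Ou} and its references). The last step of the proof is a good-$\lambda$ argument in the manner of Burkholder and Gundy.

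Section \ref{sec:pre} fixes the notation and lists the known results that we use. Section \ref{sec:dom} proves the domination inequality and the vanishing of the quadratic variation. Section \ref{sec:fuku} contains the main theorem, and Section \ref{sec:int} treats stochastic integrals and It\^o's formula.

\section{Preliminary facts}\label{sec:pre}

Let $\mathbf M=(\Omega,\mathscr F_t,X_t,\zeta,\PP_x)$ be an $m$-symmetric Hunt process on a locally compact separable metric space $E$, with cemetery $\partial$, whose Dirichlet form $(\E,\F)$ is regular on $L^2(E;m)$. By quasi-homeomorphism, our statements up to the life time carry over to quasi-regular forms. Unexplained notation is that of \cite{FOT,Ku}. We write $P_t$ and $R_\alpha$ for the semigroup and the resolvent, $\E(u):=\E(u,u)$, $\E_1(u):=\E(u)+(u,u)_m$, and $\F_b:=\F\cap L^\infty(E;m)$. Elements of $\F$ are taken strictly quasi-continuous, with value $0$ at $\partial$. The letter $C$ stands for absolute constants.

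For a process $Y$ put $Y_{S,T}:=Y_T-Y_S$, and for a function $u$ put $A^u_t:=u(X_t)-u(X_0)$. Let $\Mo$ be the space of MAFs of finite energy and $\mathcal N_c$ the space of CAFs of zero energy. For $u\in\F$ we have $A^u=M^u+N^u$ with $M^u\in\Mo$ and $N^u\in\mathcal N_c$. The Revuz measure of $\la M^f,M^g\ra$ is $\mu_{\la f,g\ra}$, and $\mu_{\la f\ra}(E)\le2\E(f)$. For a signed smooth measure $\nu$, we denote by $B^\nu$ the CAF with Revuz measure $\nu$, and we set $\|\nu\|:=|\nu|(E)$. We shall use the following facts.

\begin{enumerate}
\item[(P1)] If $\mu$ is a finite smooth measure, then for q.e.\ $x$ we have $\EE_x[B^\mu_t]<\infty$ for all $t$ \cite[Lemma 5.1.9]{FOT}. Hence, if $\sum_n\mu_n(E)<\infty$, then for q.e.\ $x$ we have $\EE_x[B^{\mu_n}_t]\to0$ for all $t$.

\item[(P2)] For $d,f,g\in\F_b$ we have $\int f\,d\mu_{\la d,g\ra}=\E(df,g)+\E(gf,d)-\E(dg,f)$ \cite[Theorem 5.2.3]{FOT}. Interchanging $f$ and $g$ and adding gives
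\begin{equation}\label{eq:leibniz}
\int_Ef\,d\mu_{\la d,g\ra}+\int_Eg\,d\mu_{\la d,f\ra}=2\E(d,fg).
\end{equation}

\item[(P3)] Let $\D$ be the space of those $v\in\F$ for which there is a constant $c$ with $|\E(v,f)|\le c\|f\|_\infty$ for all $f\in\F_b$. For such $v$ and $c$ there is a unique signed smooth measure $\nu[v]$ with $\|\nu[v]\|\le c$ and $\E(v,f)=\int f\,d\nu[v]$ for all $f\in\F_b$. Moreover $N^v=-B^{\nu[v]}$. See \cite{Fu} and \cite[Theorem 5.4.2]{FOT}.

\item[(P4)] For $g\in L^2(E;m)$ and $s>0$, the function $P_sg$ is quasi-continuous \cite[Theorem 4.2.3]{FOT}. In particular, if $m(Z)=0$, then $P_s(x,Z)=0$ for q.e.\ $x$.

\item[(P5)] If $z_n\to z$ in $\E_1$, then a subsequence of $N^{z_n}$ converges to $N^z$ locally uniformly, $\PP_x$-a.s.\ for q.e.\ $x$ \cite[Corollary 5.2.1]{FOT}. For $u\in\F$ there are bounded Borel functions $g_n\in L^2(E;m)$ such that
\begin{equation}\label{eq:approx}
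u_n:=R_1g_n,\qquad\sum_n\E_1(u-u_n)^{1/2}<\infty,\qquad N^{u_n}_t=\int_0^t(u_n-g_n)(X_s)\,ds.
\end{equation}
\end{enumerate}

An increasing sequence $\{G_n\}$ of q.e.\ finely open Borel sets is a \emph{nest} if the exit times $\tau_{G_n}$ increase to $\zeta$, $\PP_x$-a.s.\ for q.e.\ $x$. This is equivalent to $\bigcup_nG_n=E$ q.e.; see \cite[Lemma 3.3]{Ku98} and \cite[Lemma 3.1]{CFKZ}. A function $u$ belongs to $\Floc$ if there are a nest $\{G_n\}$ and $u_n\in\F$ with $u=u_n$ $m$-a.e.\ on $G_n$. The $u_n$ can be chosen in $\F_b$. Such a $u$ has a quasi-continuous version $\tilde u$, and $A^{\tilde u}=A^{u_n}$ on $[0,\tau_{G_n}[$. We use this version unless the contrary is stated. With $J$ the jumping measure, $\Fdag$ consists of those $u\in\Floc$ for which $\int_{y\in E}(u(y)-u(x))^2J(dx\,dy)$ is a smooth measure in $x$.

The classes $\Mo_{\rm loc}$ and $\Nloc$ consist of the local additive functionals which, for some nest, agree on each $[0,\tau_{G_n}[$ with an element of $\Mo$ or of $\mathcal N_c$, respectively. The class $\Mz$ of locally square integrable MAFs on $[\![0,\zeta[\![$ is contained in $\Mo_{\rm loc}$ \cite[Proposition 2.8]{CFKZ}.

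\begin{df}[Fukushima-type decompositions]\label{df:dec}
A \emph{Fukushima-type decomposition} of $u$ is an identity
\begin{equation}\label{eq:dec}
A^u_t=M_t+N_t+V_t,\qquad t\in[0,\zeta[,\quad\PP_x\text{-a.s.\ for q.e.\ }x,
\end{equation}
in which $M\in\Mo_{\rm loc}$, $N\in\Nloc$, and $V$ is a local additive functional of finite variation on compact subintervals of $[0,\zeta[$.
\end{df}

Every $u\in\Floc$ has such a decomposition, with $V$ the sum of the jumps of $u(X)$ of size greater than $1$ \cite[Proposition 1.2]{Wa}. If $u\in\Fdag$, it has one with $V=0$ and $M\in\Mz$ \cite[Theorem 4.2 and Errata]{Ku}.

\begin{df}[Dirichlet processes]\label{df:dir}
A \emph{partition} $\pi$ of $[0,t]$ is a sequence of stopping times $0=T_0\le T_1\le\cdots\le t$ with $T_k=t$ for all large $k$ a.s. Put
\[
|\pi|:=\max_k(T_{k+1}-T_k),\qquad Q_\pi(Y):=\sum_k(Y_{T_k,T_{k+1}})^2.
\]
Under $\PP_x$, a limit \emph{as $|\pi|\to0$} is a limit along every sequence of partitions whose mesh tends to $0$ in $\PP_x$-probability.

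A process $Y$ has \emph{zero quadratic variation under $\PP_x$} if, for every $t$, $Q_\pi(Y)\to0$ in $\PP_x$-probability on $\{t<\zeta\}$ as $|\pi|\to0$. It is a \emph{semimartingale on $[0,\zeta[$} if there are stopping times $\rho_n\uparrow\zeta$ such that it agrees with a semimartingale on each $[0,\rho_n[$. It is a \emph{Dirichlet process under $\PP_x$} if it is the sum of a semimartingale on $[0,\zeta[$ and a continuous adapted process of zero quadratic variation under $\PP_x$.
\end{df}

For a semimartingale $Y$ and an adapted right-continuous process $H$ with left limits, $Q_\pi(Y)\to[Y]_t$ and $\sum_kH_{T_k}Y_{T_k,T_{k+1}}\to\int_0^tH_{s-}\,dY_s$ in probability as $|\pi|\to0$ \cite[I.4.44, I.4.47]{JS}.

In all statements below, the exceptional set depends only on the functions involved. It does not depend on the stopping times or the partitions.

\section{Domination by a positive continuous additive functional}\label{sec:dom}

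The purpose of this section is to prove the following two theorems.

\begin{theorem}[Domination inequality]\label{thm:dom}
For every $u\in\F$ there is a smooth measure $\mu$ with $\mu(E)\le C\E_1(u)$ such that, for q.e.\ $x$ and all bounded stopping times $S\le T$,
\[
\EE_x\Bigl[e^{-T}\sup_{S\le s\le T}|u(X_s)-u(X_S)|^2\Bigr]\le\EE_x\Bigl[\int_S^Te^{-s}\,dB^\mu_s\Bigr].
\]
\end{theorem}

\begin{theorem}[Zero quadratic variation]\label{thm:zero}
Let $u\in\F$. For q.e.\ $x$ and every $t>0$, as $|\pi|\to0$,
\[
\EE_x[Q_\pi(N^u)]\to0\qquad\text{and}\qquad Q_\pi(A^u)\to[M^u]_t\quad\text{in $\PP_x$-probability.}
\]
\end{theorem}

In Lemmas \ref{lem:proj}--\ref{lem:levels} we assume that
\begin{equation}\label{eq:H}
\E(f)\ge(f,f)_m\qquad\text{for all }f\in\F,
\end{equation}
so that $(\F,\E)$ is a Hilbert space. Stopping times may be taken in any filtration, satisfying the usual conditions, with respect to which $X$ is Markov. Assumption \eqref{eq:H} will be removed afterwards by killing.

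For $r>0$ let $\Pi_r$ be the nearest point projection in $(\F,\E)$ onto the closed convex set $\{f\in\F: |f|\le r\}$.

\begin{lem}\label{lem:proj}
Let $w\in\F$ and $h:=\Pi_rw$. Then $w-h\in\D$ and $r\|\nu[w-h]\|\le\E(w-h,h)$. In particular,
\[
\E(w-h)+2r\|\nu[w-h]\|+\E(h)\le\E(w).
\]
\end{lem}

\begin{proof}
The projection satisfies $\E(w-h,f)\le\E(w-h,h)$ whenever $|f|\le r$. Replacing $f$ by $-f$ and scaling, we get $|\E(w-h,f)|\le r^{-1}\E(w-h,h)\|f\|_\infty$. Now apply (P3), and expand $\E(w)=\E((w-h)+h)$.
\end{proof}

Given $u\in\F$, define for $i\in\mathbb Z$
\begin{equation}\label{eq:dyadic}
r_i:=2^i,\quad e_i:=\Pi_{r_i}u,\quad v_i:=u-e_i,\quad\nu_i:=\nu[v_i],\quad d_i:=e_i-e_{i-1}=v_{i-1}-v_i.
\end{equation}
Thus $v_i(X)$ is a semimartingale which stays within distance $r_i$ of $u(X)$.

\begin{lem}\label{lem:dyadic}
We have $\sum_i\bigl(r_i\|\nu_i\|+\E(d_i)\bigr)\le\E(u)$, and $\E(e_i)\to0$ as $i\to-\infty$. Moreover $\sum_ir_i\|\nu[d_i]\|\le3\E(u)$.
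\end{lem}

\begin{proof}
By Lemma \ref{lem:proj},
\[
\E(v_i,d_i)=\E(v_i,e_i)-\int_E e_{i-1}\,d\nu_i\ge(r_i-r_{i-1})\|\nu_i\|=\tfrac12r_i\|\nu_i\|.
\]
Hence $\E(v_{i-1})-\E(v_i)=2\E(v_i,d_i)+\E(d_i)\ge r_i\|\nu_i\|+\E(d_i)$. Since $0\le\E(v_i)\le\E(u)$, summation gives the first assertion. The last one follows because $\nu[d_i]=\nu_{i-1}-\nu_i$.

The $e_i$ are bounded in $\F$ and tend to $0$ uniformly as $i\to-\infty$, so they tend to $0$ weakly in $\F$. As $\E(v_i,e_i)\ge0$, we obtain $\E(e_i)\le\E(u,e_i)\to0$.
\end{proof}

The next lemma is the central step. The measure in its conclusion is controlled by $d$ alone, and $g$ enters only through its supremum norm.

\begin{lem}\label{lem:bracket}
Let $r>0$, $d\in\D$ and $g\in\F$, with $|d|\le2r$ and $|g|\le2r$. There is a smooth measure $\sigma$ with $\sigma(E)\le4r\|\nu[d]\|+72\,\E(d)$ such that, for q.e.\ $x$ and all bounded stopping times $S\le T$,
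\[
\EE_x\bigl[\,\bigl|[M^d,M^g]_{S,T}\bigr|\,\bigr]\le4r^2\,\PP_x(S<T)+\EE_x[B^\sigma_{S,T}].
\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $|\int g\,d\mu_{\la d,f\ra}|\le4r\,\E(d)^{1/2}\E(f)^{1/2}$ for $f\in\F$. So there is $w\in\F$ with
\[
\E(w,f)=\int_Eg\,d\mu_{\la d,f\ra}\quad(f\in\F),\qquad\E(w)\le16r^2\E(d).
\]
Put $h:=\Pi_{r^2}w$. Lemma \ref{lem:proj} gives $\E(h)\le16r^2\E(d)$ and $\|\nu[w-h]\|\le8\E(d)$. Set $\rho:=2g\,\nu[d]-\nu[w-h]$. For $f\in\F_b$, identity \eqref{eq:leibniz} yields
\[
\int_Ef\,d\mu_{\la d,g\ra}=2\E(d,fg)-\E(w-h,f)-\E(h,f)=\int_Ef\,d\rho-\E(h,f).
\]
Therefore $h\in\D$ and $\nu[h]=\rho-\mu_{\la d,g\ra}$. By (P3), $N^h=\la M^d,M^g\ra-B^\rho$. In other words,
\[
[M^d,M^g]=B^\rho+A^h-M^h+Z,\qquad Z:=[M^d,M^g]-\la M^d,M^g\ra.
\]
Here $Z$ is a martingale of finite variation. Its jumps are $\Delta M^d\Delta M^g$, and $|\Delta M^g|\le4r$. Hence $[Z]_{S,T}\le16r^2[M^d]_{S,T}$.

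Now use $|A^h_{S,T}|\le2r^2\one_{\{S<T\}}$, together with $|L_{S,T}|\le r^2\one_{\{S<T\}}+r^{-2}(L_{S,T})^2$ for $L=M^h$ and for $L=Z$. This gives the assertion with
\[
\sigma:=|\rho|+r^{-2}\mu_{\la h\ra}+16\mu_{\la d\ra},
\]
whose mass is at most $4r\|\nu[d]\|+(8+32+32)\E(d)$.
\end{proof}

\begin{lem}\label{lem:lambda}
For $u\in\F$ there is a smooth measure $\lambda$ with $\lambda(E)\le C\E(u)$ and $\lambda\ge\mu_{\la u\ra}+\sum_ir_i|\nu_i|$ such that, for q.e.\ $x$, all $i\in\mathbb Z$ and all bounded stopping times $S\le T$,
\begin{equation}\label{eq:lambda}
\EE_x\bigl[[M^{v_i}]_{S,T}\bigr]\le11r_i^2\,\PP_x(S<T)+\EE_x[B^\lambda_{S,T}].
\end{equation}
\end{lem}

\begin{proof}
We have $[M^{e_l}]-[M^{e_{l-1}}]=[M^{d_l},M^{e_l+e_{l-1}}]$. Let $\sigma_l$ be the measure given by Lemma \ref{lem:bracket} for $(d,g,r)=(d_l,e_l+e_{l-1},r_l)$, and put $\sigma:=\sum_l\sigma_l$. By Lemma \ref{lem:dyadic}, $\sigma(E)\le C\E(u)$. Summing over $k<l\le i$, we obtain
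\[
\EE_x\bigl[[M^{e_i}]_{S,T}\bigr]\le\EE_x\bigl[[M^{e_k}]_{S,T}\bigr]+\tfrac{16}3r_i^2\,\PP_x(S<T)+\EE_x[B^\sigma_{S,T}].
\]
Let $k\to-\infty$ along a sequence for which $\sum\E(e_k)<\infty$. By (P1), the first term on the right tends to $0$ for q.e.\ $x$. Since $[M^{v_i}]_{S,T}\le2[M^u]_{S,T}+2[M^{e_i}]_{S,T}$, we may take $\lambda:=2\mu_{\la u\ra}+2\sigma+\sum_ir_i|\nu_i|$.
\end{proof}

For bounded stopping times $S\le T$, define
\begin{equation}\label{eq:levels}
Y^*:=\sup_{S\le s\le T}|A^u_{S,s}|,\qquad S_i:=T\wedge\inf\{s\ge S:|A^u_{S,s}|>r_i\},\qquad p_i:=\PP_x(Y^*>r_i).
\end{equation}
Note that $\PP_x(S_i<T)\le p_i$.

\begin{lem}\label{lem:levels}
With $\lambda$ as in Lemma \ref{lem:lambda}, for q.e.\ $x$ and all bounded stopping times $S\le T$,
\[
\tfrac13\EE_x[(Y^*)^2]\le\sum_ir_i^2p_i\le C\,\EE_x[B^\lambda_{S,T}].
\]
\end{lem}

\begin{proof}
The first inequality follows from $\sum_ir_i^2\one_{\{r_i<y\}}\ge y^2/3$ for $y\ge0$.

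For the second, suppose that $Y^*>r_{i+2}$. By right continuity, $S<S_i$ and $|A^u_{S,S_{i+2}}|\ge4r_i$. Also $|A^u_{S,S_i}|\le r_i+|\Delta M^u_{S_i}|$. Thus either $|\Delta M^u_{S_i}|>r_i$ or $|A^u_{S_i,S_{i+2}}|\ge2r_i$. In the latter case $|A^{v_{i-5}}_{S_i,S_{i+2}}|\ge3r_i/2$, because $|u-v_{i-5}|\le r_i/32$. By (P3) we then have
\[
|M^{v_{i-5}}_{S_i,S_{i+2}}|\ge r_i\qquad\text{or}\qquad B^{|\nu_{i-5}|}_{S_i,S_{i+2}}\ge r_i/2.
\]
Apply Chebyshev's inequality to these two events. Using \eqref{eq:lambda}, $11r_{i-5}^2\le r_i^2/32$ and $2r_i|\nu_{i-5}|\le64\lambda$, we get
\[
r_i^2p_{i+2}\le r_i^2\,\PP_x\bigl(S<S_i,\ |\Delta M^u_{S_i}|>r_i\bigr)+\tfrac1{32}r_i^2p_i+65\,\EE_x[B^\lambda_{S_i,S_{i+2}}].
\]
We sum this over $i\le n$. Since $\sum_ir_i^2\one_{\{r_i<y\}}\le\frac43y^2$, the first terms on the right add up to at most $\frac43\EE_x[[M^u]_{S,T}]\le\frac43\EE_x[B^\lambda_{S,T}]$. Each time lies in at most two of the intervals $]S_i,S_{i+2}]$. Hence
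\[
\frac1{16}\sum_{i\le n+2}r_i^2p_i\le\frac1{32}\sum_{i\le n}r_i^2p_i+132\,\EE_x[B^\lambda_{S,T}].
\]
Both sums are finite because $p_i\le1$. Absorb the sum on the right into the left-hand side, and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Let $\eta$ be an independent exponential time with mean $1$, and let $X'$ be $X$ killed at $\eta$. The Dirichlet form of $X'$ is $(\E_1,\F)$, which satisfies \eqref{eq:H}. The two processes have the same exceptional sets and the same smooth measures, and the PCAF of $X'$ with Revuz measure $\mu$ is $B^\mu_{t\wedge\eta}$. Moreover, $X'$ is Markov with respect to the usual augmentation of $\mathscr F_t\vee\sigma(\eta\wedge t)$, for which $S$ and $T$ are stopping times.

Apply Lemma \ref{lem:levels} to $X'$, and restrict the left-hand side to the event $\{T<\eta\}$, on which $X'=X$ up to time $T$. Integrating out $\eta$ gives the theorem with $\mu=C\lambda$.
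\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Take $u_n$ as in \eqref{eq:approx}, and let $\mu_n$ be the measure of Theorem \ref{thm:dom} for $u-u_n$. For every partition $\pi$ of $[0,t]$,
\[
\EE_x[Q_\pi(N^{u-u_n})]\le2\EE_x[Q_\pi(A^{u-u_n})]+2\EE_x[Q_\pi(M^{u-u_n})]
\le2e^t\EE_x[B^{\mu_n}_t]+2\EE_x[\la M^{u-u_n}\ra_t].
\]
The right-hand side does not involve $\pi$. By (P1), for q.e.\ $x$ it tends to $0$ for every $t$ as $n\to\infty$. For fixed $n$ we have $Q_\pi(N^{u_n})\le4\|g_n\|_\infty^2\,t\,|\pi|$, whose expectation tends to $0$ as $|\pi|\to0$. This proves the first assertion. The second follows from $|Q_\pi(A^u)^{1/2}-Q_\pi(M^u)^{1/2}|\le Q_\pi(N^u)^{1/2}$.
\end{proof}

\begin{rem}
A representation theorem of Walsh, stated as Theorem 2.6 in \cite{Wa}, gives for every $N\in\Nloc$ a nest $\{G_n\}$ and $w_n\in\F$ such that $N_t=N^{w_n}_t-\int_0^tw_n(X_s)\,ds$ for $t<\tau_{G_n}$. Together with Theorem \ref{thm:zero}, it shows that every element of $\Nloc$ has zero quadratic variation under $\PP_x$ for q.e.\ $x$. This applies in particular to the extended Nakao operator of \cite{Ku}. We do not use this remark below.
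\end{rem}

\section{Generalized Fukushima decomposition}\label{sec:fuku}

Fix a Borel function $\varphi\in L^1(E;m)$ with $0<\varphi\le1$ on $E$, and set $\varphi(\partial):=0$.

\begin{theorem}[Characterization of Dirichlet processes]\label{thm:main}
For a Borel function $u:E\to\R$, the following are equivalent.
\begin{enumerate}
\item[(1)] $u\in\Floc$.
\item[(2)] Some Borel $m$-version of $u$ has a Fukushima-type decomposition \eqref{eq:dec}.
\item[(3)] For some Borel $m$-version $u'$ of $u$, the process $A^{u'}$ is a Dirichlet process under $\PP_x$ for q.e.\ $x$.
\item[(4)] There are $t>0$ and deterministic partitions $\pi_n$ of $[0,t]$ with $|\pi_n|\to0$ such that
\[
\lim_{K\to\infty}\sup_n\PP_{\varphi m}\bigl(Q_{\pi_n}(A^u)>K,\ t<\zeta\bigr)=0.
\]
\end{enumerate}
Suppose that these conditions hold. Then any version as in \textup{(2)} equals $\tilde u$ q.e., and in every decomposition \eqref{eq:dec} the functional $N$ has zero quadratic variation under $\PP_x$ for q.e.\ $x$. Moreover, for q.e.\ $x$ and every $t>0$,
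\begin{equation}\label{eq:qv}
Q_\pi(A^{\tilde u})\longrightarrow[u(X)]_t:=\la M^{u,c}\ra_t+\sum_{0<s\le t}\bigl(\tilde u(X_s)-\tilde u(X_{s-})\bigr)^2
\end{equation}
in $\PP_x$-probability on $\{t<\zeta\}$, as $|\pi|\to0$.
\end{theorem}

\begin{cor}[Range of Kuwae's decomposition]\label{cor:range}
A Borel function $u:E\to\R$ has a decomposition $A^u=M+N$ on $[0,\zeta[$, $\PP_x$-a.s.\ for q.e.\ $x$, with $M\in\Mz$ and $N\in\Nloc$, if and only if it coincides q.e.\ with a quasi-continuous element of $\Fdag$. In that case $N$ has zero quadratic variation under $\PP_x$ for q.e.\ $x$.
\end{cor}

We begin with the implication in which no regularity of $u$ is available.

\begin{pr}\label{pr:converse}
Condition \textup{(4)} of Theorem \ref{thm:main} implies $u\in\Floc$.
\end{pr}

\begin{proof}
We construct a function $f\in\F_b$ which is positive q.e.\ and which multiplies the truncations of $u$ into $\F$.

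\emph{Step 1: a weighted kernel.} For $h>0$ put
\[
K_hg(x):=\int_Ee^{-(u(x)-u(y))^2}g(y)\,P_h(x,dy),\qquad\E^{(h)}(g):=h^{-1}(g-P_hg,g)_m.
\]
Recall that $\E^{(h)}(g)$ increases as $h\downarrow0$, and that the limit is finite exactly when $g\in\F$, in which case it is $\E(g)$.

Let $\gamma$ be the centered Gaussian law with variance $2$. Then $K_h=\int e^{-\sqrt{-1}\,\theta u}P_h\,e^{\sqrt{-1}\,\theta u}\,\gamma(d\theta)$ is an average of unitary conjugates of $P_h$. So $K_h$ is self-adjoint on $L^2(E;m)$ and $0\le K_h\le I$. In particular $K_h^2\le K_h$, and therefore
\begin{equation}\label{eq:telescope}
(g-K_hg,g)_m\le\|g\|_2^2-\|K_hg\|_2^2.
\end{equation}
With $m_h(dx\,dy):=m(dx)P_h(x,dy)$ on $E\times E$, we have
\begin{align*}
h\E^{(h)}(g)&=\frac12\iint(g(x)-g(y))^2\,dm_h+\int_E g^2(1-P_h\one_E)\,dm,\\
(g-K_hg,g)_m&=h\E^{(h)}(g)+\iint g(x)g(y)\bigl(1-e^{-(u(x)-u(y))^2}\bigr)\,dm_h.
\end{align*}
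Let $\mathcal V$ be the set of Borel functions $v$ with $|v|\le1$ and $|v(x)-v(y)|\le|u(x)-u(y)|$ for all $x,y$. For $v\in\mathcal V$ and $g\ge0$,
\[
|(vg)(x)-(vg)(y)|\le|g(x)-g(y)|+\sqrt{g(x)g(y)}\,|v(x)-v(y)|.
\]
Since $4\wedge a\le5(1-e^{-a})$ for $a\ge0$, it follows that
\begin{equation}\label{eq:product}
h\E^{(h)}(vg)\le5(g-K_hg,g)_m\qquad\text{for }v\in\mathcal V,\ 0\le g\in L^2(E;m).
\end{equation}

\emph{Step 2: construction of $f$.} Write $\pi_n$ as $0=t_0<\dots<t_l=t$, with $h_k:=t_k-t_{k-1}$. Define
\[
g_l:=\varphi,\qquad g_{k-1}:=K_{h_k}g_k,\qquad f_n:=\sum_{k=1}^lh_kg_k.
\]
Then $0\le f_n\le t$ and $\|f_n\|_2\le t\|\varphi\|_2$. Let $\delta\ge|\pi_n|$ and $v\in\mathcal V$. By convexity, \eqref{eq:product} and \eqref{eq:telescope},
\[
\E^{(\delta)}(vf_n)\le t\sum_kh_k\E^{(h_k)}(vg_k)\le5t\sum_k\bigl(\|g_k\|_2^2-\|g_{k-1}\|_2^2\bigr)\le5t\|\varphi\|_2^2.
\]
Passing to a subsequence, we may assume that $f_n\to f$ weakly in $L^2(E;m)$. Each $\E^{(\delta)}$ is weakly lower semicontinuous, so
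\begin{equation}\label{eq:vf}
vf\in\F\quad\text{and}\quad\E(vf)\le5t\|\varphi\|_2^2\qquad\text{for all }v\in\mathcal V.
\end{equation}
In particular $f\in\F_b$. We take its quasi-continuous version.

\emph{Step 3: $f>0$ q.e.} Put $\xi_n:=e^{-Q_{\pi_n}(A^u)}\varphi(X_t)$ on $\{t<\zeta\}$, and $\xi_n:=0$ elsewhere. Along a further subsequence, $\xi_n\to\xi$ in the weak$^*$ topology of $L^\infty(\PP_{\varphi m})$. On the event $\{\xi=0,\ t<\zeta\}$ the nonnegative variables $\xi_n$ tend to $0$ in $L^1$, so $Q_{\pi_n}(A^u)\to\infty$ in measure there. By (4), this event is null. Thus $\xi>0$ a.s.\ on $\{t<\zeta\}$.

By the Markov property, the conditional expectation of $\xi_n$ given $\mathscr F_{t_k}$ is at most $g_k(X_{t_k})$. Since $P_s\varphi\le1$, we obtain, for $0\le\psi\in L^2(E;m)$,
\[
\EE_{\varphi m}\Bigl[\xi_n\sum_kh_k\psi(X_{t_k})\Bigr]\le(\psi,f_n)_m.
\]
The sums on the left converge to $\int_0^t\psi(X_s)\,ds$ in $L^2(\PP_m)$, because $\EE_m[(\psi(X_{s+h})-\psi(X_s))^2]\le2(\psi-P_h\psi,\psi)_m$. Hence
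\begin{equation}\label{eq:xi}
\EE_{\varphi m}\Bigl[\xi\int_0^t\psi(X_s)\,ds\Bigr]\le(\psi,f)_m.
\end{equation}

Let $S_{00}$ be the class of finite measures of finite energy integral with bounded $1$-potential. A Borel set is exceptional if it carries no nonzero measure in $S_{00}$. So let $\nu\in S_{00}$ be carried by $\{f=0\}$. Put
\[
w:=U_1\nu,\qquad w_k:=kR_{k+1}w,\qquad\psi_k:=k(w-w_k)\ge0.
\]
Then $w_k=R_1\psi_k$ and $w_k\to w$ in $\E_1$. We have $N^{w_k}_t=\int_0^t(w_k-\psi_k)(X_s)\,ds$ and $N^w_t=\int_0^tw(X_s)\,ds-B^\nu_t$. By (P5), $\int_0^t\psi_k(X_s)\,ds\to B^\nu_t$ a.s.\ along a subsequence. Moreover $(\psi_k,f)_m=\E_1(w_k,f)\to\int f\,d\nu=0$. Fatou's lemma and \eqref{eq:xi} give $\EE_{\varphi m}[\xi B^\nu_t]=0$. Hence $B^\nu_t=0$ a.s.\ on $\{t<\zeta\}$. By the Markov property and the Revuz formula \cite[Theorem 5.1.3]{FOT},
\[
0=\EE_{\varphi m}[B^\nu_t\varphi(X_t)]=\int_0^t\!\!\int_EP_s\varphi\cdot P_{t-s}\varphi\,d\nu\,ds.
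\]

To conclude that $\nu=0$, it suffices to know that $P_s\varphi>0$ q.e.\ for each $s>0$. If $\nu'\in S_{00}$ is carried by $\{P_s\varphi=0\}$, then $P_s(x,E)=0$ for $\nu'$-a.e.\ $x$. So $\E_1(U_1\nu',P_sg)=\int P_sg\,d\nu'=0$ for all $g\in L^2(E;m)$, by (P4). The range of $P_s$ is dense in $\F$ by the spectral theorem, whence $\nu'=0$. This proves that $f>0$ q.e.

\emph{Step 4: localization.} For $k\ge1$, the functions $\chi_k:=1\wedge(|u|/k)$ and $\theta_k:=(-1)\vee(u/k)\wedge1$ belong to $\mathcal V$. Let $q_k$ be the quasi-continuous version of $\chi_kf$. The $q_k$ decrease q.e., tend to $0$ in $L^2(E;m)$, and are bounded in $\F$ by \eqref{eq:vf}. By the Banach--Saks theorem, suitable Ces\`aro means of them tend to $0$ in $\F$, and hence q.e.\ along a subsequence. Thus $q_k\downarrow0$ q.e.

It follows that the sets $G_k:=\{f>1/k,\ q_k<f\}$ increase to $E$ up to an exceptional set. They are q.e.\ finely open, so they form a nest. On $G_k$ we have $m$-a.e.\ $|u|<k$, and therefore
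\[
u=\frac{k\,\theta_kf}{f\vee k^{-1}}.
\]
The right-hand side is a locally Lipschitz function, vanishing at the origin, of the pair $(\theta_kf,f)\in\F_b\times\F_b$. So it belongs to $\F$, and $u\in\Floc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) is the known result recalled after Definition \ref{df:dec}, and (4)$\Rightarrow$(1) is Proposition \ref{pr:converse}. Condition (4) does not depend on the choice of the $m$-version.

(2)$\Rightarrow$(4). In \eqref{eq:dec}, $M+V$ is a semimartingale on $[0,\zeta[$. If $N'\in\mathcal N_c$ and $\pi_k$ divides $[0,t]$ into $k$ equal parts, then
\begin{equation}\label{eq:energy}
\EE_m[Q_{\pi_k}(N')]\le k\,\EE_m[(N'_{t/k})^2]\to0.
\end{equation}
By localization, $Q_{\pi_k}(A^u)$ converges in $\PP_{\varphi m}$-measure on $\{t<\zeta\}$ to a finite limit, which gives (4).

(3)$\Rightarrow$(4). For $m$-a.e.\ $x$, the variables $Q_{\pi_k}(A^{u'})$ converge in $\PP_x$-probability on $\{t<\zeta\}$. Hence $\sup_k\PP_x(Q_{\pi_k}(A^{u'})>K,\ t<\zeta)\to0$ as $K\to\infty$. Integrate with respect to $\varphi m$.

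It remains to prove the additional assertions, which contain (2)$\Rightarrow$(3). Let $u'$ be a version with a decomposition \eqref{eq:dec}. We already know that $u\in\Floc$. For q.e.\ $x$, both $u'(X)$ and $\tilde u(X)$ are right continuous on $[0,\zeta[$, and by (P4) they agree at all positive rational times, $\PP_x$-a.s. Letting the time decrease to $0$ shows that $u'=\tilde u$ q.e.

Choose one nest, with exit times $\tau_n$, such that on $[0,\tau_n[$ we have $A^{\tilde u}=A^{u_n}$, $M=M^{(n)}$ and $N=N^{(n)}$, where $u_n\in\F_b$, $M^{(n)}\in\Mo$ and $N^{(n)}\in\mathcal N_c$. Theorem \ref{thm:zero}, applied to $u_n$, gives \eqref{eq:qv} on $\{t<\tau_n\}$, and hence on $\{t<\zeta\}$.

Next put $L:=M^{u_n}-M^{(n)}$. On $[0,\tau_n[$ the process $N-N^{u_n}=L-V$ is continuous. So, for q.e.\ $x$,
\begin{equation}\label{eq:L}
Q_\pi(N-N^{u_n})\to\la L^c\ra_t\qquad\text{in $\PP_x$-probability on }\{t<\tau_n\}.
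\end{equation}
By \eqref{eq:energy} with $N'=N^{(n)}-N^{u_n}$, the PCAF $\la L^c\ra$ vanishes on $[0,\tau_n[$, $\PP_y$-a.s.\ for $m$-a.e.\ $y$. By (P4) and the Markov property, for q.e.\ $x$ it is $\PP_x$-a.s.\ constant on $[s,\tau_n[$ for every rational $s>0$. By continuity it vanishes on $[0,\tau_n[$, $\PP_x$-a.s.\ for q.e.\ $x$. Now \eqref{eq:L} and Theorem \ref{thm:zero} give $Q_\pi(N)\to0$ in $\PP_x$-probability on $\{t<\tau_n\}$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Sufficiency is Kuwae's theorem. Conversely, suppose that the decomposition exists. By Theorem \ref{thm:main}, $u$ is q.e.\ equal to a quasi-continuous element of $\Floc$, and $N$ has zero quadratic variation. The rest is the necessity of the jump condition, as in \cite{MSW}. Indeed, $\Delta M_s=u(X_s)-u(X_{s-})$ for $s<\zeta$. So $\sum_{s\le t}(u(X_s)-u(X_{s-}))^2\one_{\{s<\zeta\}}$ is integrable when stopped at the times which localize $M$. Its compensator, given by the L\'evy system, is therefore finite on $[0,\zeta[$, and so it is a PCAF. Its Revuz measure $2\int_{y\in E}(u(y)-u(x))^2J(dx\,dy)$ is then smooth.
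\end{proof}

\section{Stochastic integrals as limits of Riemann sums}\label{sec:int}

Let $\Gamma$ be Nakao's operator, let $(f*M)_t:=\int_0^tf(X_{s-})\,dM_s$, and let $M^{z,c}$ and $M^{z,j}$ be the continuous and jump parts of $M^z$. For $f\in\F_b$ and $z\in\F$, the It\^o-type integral of \cite[Definition 4.2]{Ku} is
\[
I(f,z):=f*M^z+\Gamma(f*M^z)-\tfrac12\la M^{f,c}+M^{f,j},M^{z,c}+M^{z,j}\ra.
\]
It is bilinear, and it has the following two known properties.
\begin{enumerate}
\item[(I1)] If $N^z$ is of finite variation, then on $[0,\zeta[$ the process $I(f,z)$ is the semimartingale integral $\int_0^\cdot f(X_{s-})\,dA^z_s$. See \cite[Proposition 3.1]{Ku} and \cite[Section 3]{Wa}.
\item[(I2)] If $z_n\to z$ in $\E_1$, then a subsequence of $I(f,z_n)$ converges to $I(f,z)$ locally uniformly, $\PP_x$-a.s.\ for q.e.\ $x$. See \cite[Theorem 5.2.1]{FOT} and \cite[Theorem 3.2]{Na}.
\end{enumerate}
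We define $[f(X),u(X)]$ by polarization from \eqref{eq:qv}.

\begin{theorem}[Riemann sums]\label{thm:riemann}
Let $f,u\in\Floc$. There is a local additive functional $\int_0^\cdot f(X_{s-})\,dA^u_s$ such that, for q.e.\ $x$ and every $t>0$,
\begin{align*}
\sum_kf(X_{T_k})\,A^u_{T_k,T_{k+1}}&\longrightarrow\int_0^tf(X_{s-})\,dA^u_s,\\
\sum_k\frac{f(X_{T_k})+f(X_{T_{k+1}})}2\,A^u_{T_k,T_{k+1}}&\longrightarrow\int_0^tf(X_{s-})\,dA^u_s+\frac12[f(X),u(X)]_t
\end{align*}
in $\PP_x$-probability on $\{t<\zeta\}$, as $|\pi|\to0$. If $f\in\F_b$ and $u\in\F$, the first limit is $I(f,u)_t$, and the second is the Fisk--Stratonovich integral of \cite[Definition 4.2]{Ku}.
\end{theorem}

\begin{cor}[Generalized It\^o formula]\label{cor:ito}
Let $u=(u^1,\dots,u^d)\in(\Floc)^d$ and $\Phi\in C^2(\R^d)$, with partial derivatives $\Phi_k$ and $\Phi_{kl}$. Then, $\PP_x$-a.s.\ for q.e.\ $x$, for all $t\in[0,\zeta[$,
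\begin{align*}
A^{\Phi(u)}_t={}&\sum_k\int_0^t\Phi_k(u(X_{s-}))\,dA^{u^k}_s+\frac12\sum_{k,l}\int_0^t\Phi_{kl}(u(X_s))\,d\la M^{u^k,c},M^{u^l,c}\ra_s\\
&+\sum_{s\le t}\Bigl(\Delta\Phi(u(X_s))-\sum_k\Phi_k(u(X_{s-}))\Delta u^k(X_s)\Bigr).
\end{align*}
Each integral in the first sum is the limit of its Riemann sums under $\PP_x$ for q.e.\ $x$, in the sense of Theorem \ref{thm:riemann}.
\end{cor}

Formulas of this shape with no condition on the jumps appear in \cite{Wa,CMS}. The new part of Corollary \ref{cor:ito} is its last assertion. The proof of Theorem \ref{thm:riemann} depends on the following bound for the error made in one step of a Riemann sum. The argument resembles a paraproduct decomposition, with height in the place of frequency.

\begin{lem}\label{lem:area}
Assume \eqref{eq:H}, and let $f\in\F_b$ and $z\in\F$. There is a smooth measure $\mu$ with $\mu(E)\le C\E(f)^{1/2}\E(z)^{1/2}$ such that, for q.e.\ $x$ and all bounded stopping times $S\le T$,
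\[
\EE_x\bigl[\,|I(f,z)_{S,T}-f(X_S)A^z_{S,T}|\,;\,T<\zeta\bigr]\le\EE_x[B^\mu_{S,T}].
\]
\end{lem}

\begin{proof}
The left-hand side is unchanged when $(f,z)$ is replaced by $(cf,z/c)$. It therefore suffices to find $\mu$ with $\mu(E)\le C(\E(f)+\E(z))$.

Attach $e_l,v_l,\nu_l,\lambda$ to $f$, and $v'_l,d'_l,\nu'_l,\lambda'$ to $z$, by \eqref{eq:dyadic} and Lemma \ref{lem:lambda}. Let $\sigma_l$ be the measure of Lemma \ref{lem:bracket} for $(d,g,r)=(d'_l,e_l,r_l)$, and put $\beta:=\lambda+\lambda'+\sum_l\sigma_l$. By Lemma \ref{lem:dyadic}, $\beta(E)\le C(\E(f)+\E(z))$.

Put $a_s:=A^f_{S,s}$, and define $S_i$ and $p_i$ by \eqref{eq:levels} for the function $f$. Fix $k\in\mathbb Z$. For $i\ge k$ set $(U,U'):=(S_{i-1},S_i)$ if $i>k$, and $(U,U'):=(S,S_k)$ if $i=k$. Then $|a_s|\le r_i$ for $U\le s<U'$. Write
\[
p:=\PP_x(U<U'),\qquad\alpha:=r_i^2p+\EE_x[B^\beta_{U,U'}].
\]
We claim that
\begin{equation}\label{eq:claim}
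\EE_x\Bigl[\,\Bigl|\int_U^{U'}a_{s-}\,dA^{v'_k}_s\Bigr|\,\Bigr]\le C\alpha.
\end{equation}

Let $l\le i$ and $v\in\{v_l,v'_l,v'_{l-1}\}$, and let $H$ be predictable with $|H|\le2r_l$ on $]U,U']$. By \eqref{eq:lambda}, $\EE_x[[M^v]_{U,U'}]\le C\alpha$. The Cauchy--Schwarz inequality and (P3) give
\begin{equation}\label{eq:basic}
\EE_x\Bigl[\,\Bigl|\int_U^{U'}H\,dA^v\Bigr|\,\Bigr]\le Cr_l\sqrt{p\alpha}+2r_l\EE_x[B^{|\nu[v]|}_{U,U'}]\le C2^{l-i}\alpha+2r_l\EE_x[B^{|\nu[v]|}_{U,U'}].
\end{equation}
Since $\sum_lr_l(|\nu_l|+|\nu'_l|)\le\beta$, the sum of these bounds over $l\le i$ is at most $C\alpha$.

Now write $v'_k=v'_i+\sum_{k<l\le i}d'_l$. The contribution of $v'_i$ to \eqref{eq:claim} is covered by \eqref{eq:basic}. For the term $d'_l$, split $a_s=e_l(X_s)+b^l_s$ with $b^l_s:=v_l(X_s)-f(X_S)$, which is a semimartingale after time $S$. Integration by parts gives
\begin{align*}
\int_U^{U'}a_{s-}\,dA^{d'_l}_s={}&\int_U^{U'}e_l(X_{s-})\,dA^{d'_l}_s-\int_U^{U'}d'_l(X_{s-})\,dA^{v_l}_s\\
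&+\bigl(b^l_{U'}d'_l(X_{U'})-b^l_Ud'_l(X_U)\bigr)-[M^{v_l},M^{d'_l}]_{U,U'}.
\end{align*}
We sum over $k<l\le i$ and estimate the three kinds of terms.

The two integrals contribute at most $C\alpha$ by \eqref{eq:basic}, because $d'_l=v'_{l-1}-v'_l$.

The boundary terms vanish on $\{U=U'\}$. On $\{U<U'\}$ we have $|b^l_U|\le2r_i$, $|b^l_{U'}|\le2r_i+|\Delta M^f_{U'}|$ and $|d'_l|\le2r_l$. So their sum is at most $C(r_i^2\one_{\{U<U'\}}+[M^f]_{U,U'})$ in absolute value, and this has expectation at most $C\alpha$.

Finally,
\[
\sum_{k<l\le i}[M^{v_l},M^{d'_l}]=[M^f,M^{v'_k}-M^{v'_i}]-\sum_{k<l\le i}[M^{e_l},M^{d'_l}].
\]
The increment over $]U,U']$ of the first bracket on the right is bounded in absolute value by that of $[M^f]+[M^{v'_k}]+[M^{v'_i}]$. By \eqref{eq:lambda}, the latter has expectation at most $C\alpha$. By Lemma \ref{lem:bracket}, the remaining sum contributes at most $\sum_{l\le i}(4r_l^2p+\EE_x[B^{\sigma_l}_{U,U'}])\le C\alpha$. This proves \eqref{eq:claim}.

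The intervals $]U,U']$, $i\ge k$, partition $]S,T]$, and $p\le p_{i-1}$ when $i>k$. Summing \eqref{eq:claim} over $i$ and using Lemma \ref{lem:levels}, we obtain
\[
\EE_x\Bigl[\,\Bigl|\int_S^Ta_{s-}\,dA^{v'_k}_s\Bigr|\,\Bigr]\le Cr_k^2+C\,\EE_x[B^\beta_{S,T}].
\]
By (I1), on $\{T<\zeta\}$ the integral equals $I(f,v'_k)_{S,T}-f(X_S)A^{v'_k}_{S,T}$. As $k\to-\infty$, $v'_k\to z$ both uniformly and in $\F$, by Lemma \ref{lem:dyadic}. Property (I2) and Fatou's lemma complete the proof, with $\mu=C\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riemann}]
The second limit follows from the first and from \eqref{eq:qv}. Write $\Sigma_\pi(f,u)$ for the first Riemann sum.

Suppose first that $f\in\F_b$, $u\in\F$ and \eqref{eq:H} holds. Let $u_n\to u$ be a sequence with $\sum_n\E(u-u_n)^{1/2}<\infty$ and with each $N^{u_n}$ of finite variation, for instance that of \eqref{eq:approx}. By (I1), $\Sigma_\pi(f,u_n)\to I(f,u_n)_t$ in $\PP_x$-probability on $\{t<\zeta\}$. Let $\mu_n$ be the measure of Lemma \ref{lem:area} for the pair $(f,u-u_n)$. For every partition $\pi$,
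\[
\EE_x\bigl[\,|\Sigma_\pi(f,u-u_n)-I(f,u-u_n)_t|\,;\,t<\zeta\bigr]\le\EE_x[B^{\mu_n}_t].
\]
Since $\sum_n\mu_n(E)<\infty$, the right-hand side tends to $0$ for q.e.\ $x$, by (P1). Hence $\Sigma_\pi(f,u)\to I(f,u)_t$.

To remove \eqref{eq:H}, apply this to the killed process $X'$ from the proof of Theorem \ref{thm:dom}. On $\{t<\zeta\wedge\eta\}$ the Riemann sums of $X$ and $X'$ coincide. For $u_n$ as in \eqref{eq:approx}, the integrals $I(f,u_n)_t$ of the two processes coincide there by (I1). So do the integrals $I(f,u)_t$, by (I2). Since $\eta$ is independent of $X$ and exceeds $t$ with positive probability, the convergence holds for $X$.

For $f,u\in\Floc$, choose a common nest $\{G_n\}$ and $f_n,u_n\in\F_b$ which agree with $f,u$ on $G_n$. On $\{t<\tau_{G_n}\}$ we have $\Sigma_\pi(f,u)=\Sigma_\pi(f_n,u_n)\to I(f_n,u_n)_t$. By right continuity, the additive functionals $I(f_n,u_n)$ are therefore consistent on the intervals $[0,\tau_{G_n}[$. They define the required local additive functional.
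\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ito}]
On each interval $[0,\tau_{G_n}[$ of a suitable nest, we may replace $u$ by an element of $(\F_b)^d$ without changing any term. For such $u$ the formula is Nakao's, in the form given in \cite[Theorem 4.3(3)]{Ku}. There the $k$th integral is $I(\Phi_k(u)-\Phi_k(0),u^k)+\Phi_k(0)A^{u^k}$. By Theorem \ref{thm:riemann}, this is the limit of the Riemann sums.
\end{proof}

\begin{ex}[Symmetric stable process]
Let $X$ be the symmetric $\alpha$-stable process on $\R^d$, with $\alpha\in\,]0,2[$. Let $u$ be locally H\"older continuous with exponent greater than $\alpha/2$. Then $u\in\Floc$, so Theorems \ref{thm:main} and \ref{thm:riemann} apply, whatever the growth of $u$. If $|u(y)|\ge|y|^{\alpha/2}$ for large $|y|$, then $\int(u(y)-u(x))^2|x-y|^{-d-\alpha}\,dy=\infty$ for every $x$. In this case $u(X)$ is a Dirichlet process under $\PP_x$ for q.e.\ $x$, although by Corollary \ref{cor:range} it has no decomposition of Kuwae's type.
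\end{ex}

\begin{ex}[Ornstein--Uhlenbeck process]
Let $m$ be Wiener measure, $H$ the Cameron--Martin space, and $\E(u)=\frac12\int\|Du\|_H^2\,dm$ on the Malliavin--Sobolev space $\mathbb D^{1,2}$. The transition probabilities are singular with respect to $m$, so no heat kernel is available. Nevertheless, for $u\in\mathbb D^{1,2}$ and q.e.\ $x$, Theorem \ref{thm:main} gives $Q_\pi(A^u)\to\int_0^t\|Du\|_H^2(X_s)\,ds$ in $\PP_x$-probability as $|\pi|\to0$.
\end{ex}

\end{document}
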